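\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand{\IVD}{\textsc{Interval Vertex Deletion}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\probe}{probe}
\DeclareMathOperator{\near}{near}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{CLM}{Claim}
\theoremstyle{definition}
\newtheorem*{RULES}{Reduction Rules}
\newenvironment{subproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\blacksquare$}}{\end{proof}}

\begin{document}
\title{A kernel with $O(k^{10})$ vertices for interval vertex deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \emph{interval graph} is a graph whose vertices can be represented by intervals of the real line so that two vertices are adjacent exactly when their intervals meet.
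We study the problem of removing at most $k$ vertices from a graph so that an interval graph remains.
Agrawal, Misra, Saurabh, and Zehavi found a polynomial kernel of very large degree for this problem and asked whether the degree can be brought down to about $10$.
We answer their question with a deterministic polynomial-time algorithm that turns an instance $(G,k)$ into an equivalent instance $(G',k')$ with $k'\leq k$ and $\abs{V(G')}=O(k^{10})$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A graph is an \emph{interval graph} if one can assign a closed interval of the real line to each vertex so that two vertices are adjacent if and only if their intervals meet.
Benzer~\cite{Benzer} used these graphs to test whether overlapping fragments of a gene can be arranged along a line.
Lekkerkerker and Boland~\cite{LB} determined their minimal forbidden induced subgraphs, and Booth and Lueker~\cite{BL} showed how to recognize them in linear time.
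Allowing a few erroneous fragments leads to the following problem.

\medskip
\noindent
\fbox{\parbox{0.97\textwidth}{
\IVD
\begin{description}
\item[Input:] A graph $G$ and an integer $k\geq0$
\item[Parameter:] $k$
\item[Question:] Can an interval graph be obtained from $G$ by removing at most $k$ vertices?
\end{description}}}
\medskip

The problem is \textsf{NP}-hard by the theorem of Lewis and Yannakakis~\cite{LY}.
Cao and Marx~\cite{CM} proved that it is fixed-parameter tractable.
Cao~\cite{Cao} later gave an algorithm with running time $O(8^k(\abs{V(G)}+\abs{E(G)}))$, together with an $8$-approximation algorithm.

\begin{table}
\centering
\begin{tabular}{l|l}
Target class & Number of vertices in the kernel\\
\hline
Proper interval graphs & $O(k^4)$~\cite{Ke}\\
Chordal graphs & $O(k^{12}\log^{10}k)$~\cite{ALMSZ}\\
$3$-leaf powers & $O(k^{14})$~\cite{AEKO}\\
Distance-hereditary graphs & $O(k^{30}\log^5k)$~\cite{KK}\\
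\hline
Interval graphs & $k^{O(1)}$, of degree above $100$~\cite{AMSZ}\\
Interval graphs & $O(k^{10})$ [Theorem~\ref{thm:main}]
\end{tabular}
\caption{Some published kernels for vertex deletion problems, and our bound.}
\label{tab:results}
\end{table}

Polynomial kernels are known for vertex deletion to several related classes; see Table~\ref{tab:results}.
For proper interval graphs, the first kernel, due to Fomin, Saurabh, and Villanger~\cite{FSV}, had $O(k^{53})$ vertices, and Ke, Cao, Ouyang, Li, and Wang~\cite{Ke} lowered this to $O(k^4)$.
For chordal graphs, the first kernel of Jansen and Pilipczuk~\cite{JP} was improved by Agrawal, Lokshtanov, Misra, Saurabh, and Zehavi~\cite{ALMSZ}.
Recently, Tsur~\cite{Tsur} gave a smaller kernel for ptolemaic graphs, and Sheng, Bai, and Xiao~\cite{SBX} gave polynomial kernels for the problem of adding edges to obtain an interval graph.

Agrawal, Misra, Saurabh, and Zehavi~\cite{AMSZ} proved that \IVD\ has a polynomial kernel.
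Its degree is very large.
They remarked that a much longer case analysis would lower the degree to about $100$, and they posed the problem of finding a kernel of size around $O(k^{10})$.
To our knowledge, their bound has not been improved.
We prove the following.

\begin{THM}\label{thm:main}
The \IVD\ problem admits a kernel with $O(k^{10})$ vertices.
\end{THM}

As in Table~\ref{tab:results}, we measure a kernel by its number of vertices.
Our output is an interval graph together with $O(k)$ further vertices, so it can be written with $O(k^{11})$ bits.

We now outline the proof.
It starts from the kernel of Ahn, Eiben, Kwon, and Oum~\cite{AEKO} for deletion to $3$-leaf powers.
They enlarge an approximate solution to a \emph{$1$-redundant modulator}, which meets every obstruction twice; redundant modulators also appear in \cite{JP,KK,AMSZ}.
They then observe that two components \emph{blocked} by the same pair of modulator vertices form an obstruction, and they mark about $k$ components for each pair, so that the unmarked ones are attached in a simple way.
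Finally, they shorten long paths while keeping a smallest separator.
We use all three steps.
The difficulty is to keep their costs from multiplying.

For redundancy, we repeat the step that produces a $1$-redundant modulator.
Having chosen a set $T$ of vertices, we compute an approximate solution avoiding $T$, and we extend $T$ by each of its vertices in turn.
After $j$ rounds we have $O(k^j)$ sets of $j$ vertices, called \emph{anchors}, and every obstruction that matters contains one of these sets.
We do not merge the anchors into the modulator.
Thus the modulator $S$ keeps size $O(k)$, and knowing $j$ vertices of an obstruction costs only a factor $O(k^j)$.

For blocking, we use edges instead of components.
A vertex of $S$ blocks an edge of $G\setminus S$ if it is adjacent to exactly one end, and three non-touching edges blocked by the same vertex form an obstruction.
This gives $O(k^2)$ points of an interval model of $G\setminus S$, away from which adjacent vertices have the same neighbors in $S$.
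We then mark vertices for tuples of anchors and points, and we show that every vertex of an obstruction can be exchanged for a marked one, except on certain paths.
Along those paths only the sizes of smallest separators matter.

Three further ingredients come from earlier work.
Lemma~\ref{lem:trap} is a variant of lemmas of Cao and Marx~\cite{CM}.
Marking by linear algebra was used for this problem in~\cite{AMSZ}, and our Lemma~\ref{lem:trace} follows Smolensky's proof~\cite{Smolensky} of the Sauer--Shelah lemma.
Smallest separators along a path of cliques also play a role in \cite{CM,AMSZ}.

The remaining sections are arranged as follows.
Section~\ref{sec:prelim} fixes notation and recalls facts on interval graphs.
Section~\ref{sec:overview} states the algorithm, with proofs deferred.
Section~\ref{sec:redundant} deals with anchors, and Section~\ref{sec:safeness} proves that the reduction rules are safe.
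Section~\ref{sec:size} bounds the size of a reduced instance and proves Theorem~\ref{thm:main}.
Section~\ref{sec:conclu} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and have no loops or parallel edges.
We write $N(v)$ for the set of neighbors of a vertex $v$, and $N[v]:=N(v)\cup\{v\}$.
For a set $X$ of vertices of $G$, we write $G[X]$ for the subgraph induced by $X$, and $G\setminus X$ for $G[V(G)\setminus X]$.
Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anti-complete} if none is.
A path \emph{avoids} a set if none of its vertices lies in the set.

\subsection{Kernels}

Two instances of a parameterized problem are \emph{equivalent} if they have the same answer.
A \emph{kernel} is a polynomial-time algorithm that maps an instance with parameter $k$ to an equivalent instance whose size and parameter are bounded by a function of $k$.
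A reduction rule is \emph{safe} if its output is equivalent to its input.

A set $X\subseteq V(G)$ is a \emph{modulator} of $G$ if $G\setminus X$ is an interval graph.

\begin{THM}[Cao~\cite{Cao}]\label{thm:approx}
Given a graph, one can find in polynomial time a modulator whose size is at most $8$ times the minimum.
\end{THM}

\subsection{Characterizations of interval graphs}

A \emph{model} of an interval graph assigns an interval $I(v)=[\ell(v),r(v)]$ to each vertex $v$.
We always assume that all ends are distinct, and we identify vertices with their intervals.
Thus a vertex may \emph{contain} a point, and a set of vertices may \emph{cover} a set of points.
We say that $u$ lies \emph{to the left} of $v$ if $r(u)<\ell(v)$.
A connected set of vertices covers an interval, so if it is anti-complete to $v$, then it lies entirely on one side of $v$.
The class of interval graphs is closed under deleting a vertex, adding a true twin of a vertex, and contracting an edge.
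For the last operation, replace the two intervals by their union.

An \emph{obstruction} in a graph is an induced subgraph that is not an interval graph.
It need not be minimal.
It is \emph{small} if it has at most $9$ vertices.
A \emph{hole} is an induced cycle of length at least $4$, and a graph without holes is \emph{chordal}.
An \emph{asteroidal triple} consists of three pairwise non-adjacent vertices, any two of which are joined by a path avoiding $N[v]$, where $v$ is the third.

A \emph{trap} of length $m\geq2$ is a tuple $(t,P,c,c')$ such that
\begin{itemize}
\item $P=b_0b_1\cdots b_m$ is an induced path and $t$ is a vertex outside $P$ with no neighbor on $P$,
\item $c$ is adjacent to $t$ and to one of $b_2,\ldots,b_m$, but not to $b_0$, and
\item $c'$ is adjacent to $t$ and to one of $b_0,\ldots,b_{m-2}$, but not to $b_m$.
\end{itemize}
We allow $c=c'$.
We call $c$ and $c'$ the \emph{centers}, $b_0$ and $b_m$ the \emph{terminals}, and $b_1,\ldots,b_{m-1}$ the \emph{inner vertices}.
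The vertices $t,b_0,b_m$ form an asteroidal triple in the subgraph induced by the trap.

\begin{THM}[Lekkerkerker and Boland~\cite{LB}]\label{thm:LB}
A graph is an interval graph if and only if it has no hole and no asteroidal triple.
Every minimal non-interval graph with at least $8$ vertices is a hole or has a trap.
\end{THM}

The second statement is read off from their list of minimal non-interval graphs.
Apart from the holes and two graphs on $7$ vertices, the list consists of two infinite families, which are traps with one and with two centers.

The next notion covers holes and asteroidal triples at once.
A \emph{frame} in $G$ is a tuple $(\Phi,t,a,b)$, where $t,a,b$ are distinct vertices of a set $\Phi\subseteq V(G)$, the vertices $a$ and $b$ are non-adjacent, and either
\begin{itemize}
\item both $a$ and $b$ are adjacent to $t$, or
\item neither is adjacent to $t$, and $G[\Phi]$ has a path from $t$ to $a$ avoiding $N[b]$ and a path from $t$ to $b$ avoiding $N[a]$.
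\end{itemize}
A \emph{link} of the frame is a path from $a$ to $b$ with no internal vertex in $N[t]$.
A frame together with a link induces a graph with a hole or an asteroidal triple, and hence an obstruction.

\section{Overview}\label{sec:overview}

This section describes the kernel.
A \emph{solution} of $(G,k)$ is a modulator of size at most $k$.
We assume that $0<k<\abs{V(G)}$ and set
\[
\kappa:=8(k+2),\qquad \lambda:=k+\kappa+1.
\]

\paragraph{Anchors.}
For $T\subseteq V(G)$, Lemma~\ref{lem:avoid} will either find a modulator $Y(T)$ of size at most $\kappa$ that is disjoint from $T$, or certify that no modulator of size at most $k+2$ is disjoint from $T$.
In the second case $Y(T)$ is undefined.
Let $\cT_0:=\{\emptyset\}$, and for $0\leq j\leq8$ let
\[
\cT_{j+1}:=\{T\cup\{y\}: T\in\cT_j,\ Y(T)\text{ is defined, and }y\in Y(T)\}.
\]
Let $A_j$ be the union of all members of $\cT_1,\ldots,\cT_j$.
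Both $\abs{\cT_j}$ and $\abs{A_j}$ are $O(k^j)$.
If $Y(\emptyset)$ is undefined, then there is no solution.
Otherwise let $S:=Y(\emptyset)=A_1$ and $H:=G\setminus S$, and fix a model of $H$.

\paragraph{Blocked edges.}
A vertex $s\in S$ \emph{blocks} an edge $xy$ of $H$ if it is adjacent to exactly one of $x$ and $y$.
The \emph{span} of $xy$ is the interval $I(x)\cup I(y)$.
Rule~(R1) below removes $s$ if it blocks $k+3$ edges with pairwise disjoint spans.
When that rule does not apply, the greedy algorithm for piercing intervals gives a set $\Pi_s$ of at most $k+2$ points that meets the span of every edge blocked by $s$.
We choose these points to be different from all ends of vertices.
Let $\Pi$ consist of $\bigcup_{s\in S}\Pi_s$ and two points that enclose the whole model.
Then $\abs{\Pi}=O(k^2)$.

A vertex of $H$ is \emph{pinned} if it contains a point of $\Pi$, and \emph{free} otherwise.
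Let $F$ be the set of free vertices.
A \emph{free component} is a component of $H[F]$, and a \emph{cell} is an open interval between consecutive points of $\Pi$.
Each free component lies in one cell, and by the choice of $\Pi$,
\begin{equation}\label{eq:twins}
\text{all vertices of a free component have the same neighbors in $S$.}
\end{equation}

\paragraph{Marking.}
To \emph{select} from an ordered list is to take its first $\lambda$ members, or all of them if there are fewer.
For $W\subseteq V(H)$ and a point $p$, we define three sets of size $O(k)$.
\begin{itemize}
\item $\ext(W)$ is selected from four lists: $W$ ordered by increasing $\ell$, decreasing $\ell$, increasing $r$, and decreasing $r$.
\item $\probe(W,p)$ is selected from two lists: $\{v\in W:r(v)\geq p\}$ by increasing $\ell$, and $\{v\in W:\ell(v)\leq p\}$ by decreasing $r$.
\item $\near(p)$ is selected from two lists: $\{v\in V(H):r(v)<p\}$ by decreasing $r$, and $\{v\in V(H):\ell(v)>p\}$ by increasing $\ell$.
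\end{itemize}
For vertices $y,y',z$ of $G$, not necessarily distinct, let
\[
C(y,y'):=V(H)\cap N(y)\cap N(y'),\qquad H_z:=V(H)\setminus N[z].
\]
We mark the following sets in order.
\begin{enumerate}[label=(M\arabic*)]
\item $\probe(H_z,p)$ for $z\in A_4$ and $p\in\Pi$; and $\probe(H_z\cap N(s),p)$ for $z\in A_4$, $s\in S$, and $p\in\Pi_s$.
\item $\ext(C(y,y')\cap H_z)$ whenever $z\in A_4$ and $y,y'\in S$, and whenever $y,y',z$ lie in a common member of $\cT_5$.
\item $A_5$; and $\ext(C(s,s'))$ for $s,s'\in S$.

Let $B_1$ consist of $\Pi$ and the ends of all vertices of $H$ marked so far.
\item $A_7$; and $\ext(C(y,y'))$ whenever $y,y'$ lie in a common member of $\cT_7$.

Let $B_2$ consist of $\Pi$ and the ends of all vertices of $H$ marked so far.
\item $A_9$; $\ext(C(y,y')\cap H_s)$ for $y,y'$ as in (M4) and $s\in S$; and $\near(p)$ and $\probe(F,p)$ for $p\in B_2$.
\item For $u\in V(H)$, let $\varphi(u)$ be the rational vector indexed by the sets $D\subseteq S$ with $\abs{D}\leq2$, whose entry is $1$ if $D\subseteq N(u)$ and $0$ otherwise.
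For each $\beta\in B_1$, list the free vertices $u$ with $\ell(u)>\beta$ by increasing $r$, and perform $k+1$ rounds.
In a round, scan the list and pick each vertex whose vector is linearly independent of those picked earlier in that round.
Then mark the picked vertices and remove them from the list.
Do the same with left and right exchanged.
\end{enumerate}
Let $Z$ be the set of marked vertices.
Note that $S\subseteq Z$ and that the procedure is symmetric under reflection of the line.

\paragraph{Corridors.}
A \emph{window} is an open interval between consecutive points of $B_2$.
It is a \emph{corridor} if it is covered by free vertices.
For a corridor $J$, let $U_J$ be the set of unmarked vertices contained in $J$.
The ends of marked vertices divide $J$ into open intervals, called its \emph{segments}.
The \emph{thickness} of a segment $\sigma$ is
\[
\theta(\sigma):=\min\Bigl(k+1,\ \min_{x\in\sigma}\abs{\{u\in U_J:x\in I(u)\}}\Bigr).
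\]
When we contract an edge with both ends in $U_J$, the new vertex receives the union of the two intervals and replaces them in $U_J$.

\begin{RULES}
A rule is used only if no earlier rule applies.
\begin{enumerate}[label=(R\arabic*)]
\item If some $s\in S$ blocks $k+3$ edges with pairwise disjoint spans, then pass to $(G\setminus\{s\},k-1)$.
\item If an unmarked vertex $v$ is not contained in a corridor, then pass to $(G\setminus\{v\},k)$.
\item Let $J$ be a corridor.
If deleting a vertex of $U_J$, or contracting an edge with both ends in $U_J$, changes the thickness of no segment of $J$, then perform this operation and keep $k$.
\end{enumerate}
\end{RULES}

\begin{algorithm}[t]
\caption{The kernel for \IVD}\label{alg}
\begin{algorithmic}[1]
\Function{Reduce}{$G,k$}
\State If $k=0$ or $k\geq\abs{V(G)}$, decide the instance and return $(K_1,0)$ or $(C_4,0)$ accordingly.
\State Compute $\cT_1,\ldots,\cT_9$. If $Y(\emptyset)$ is undefined, return $(C_4,0)$.
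\State If (R1) applies, apply it and call \textsc{Reduce} on the result.
\State Compute $\Pi$, $B_1$, $B_2$, and $Z$.
\State If (R2) or (R3) applies, apply it once and call \textsc{Reduce} on the result.
\State Otherwise return $(G,k)$.\label{line:return}
\EndFunction
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg} is our kernel.
All sets are recomputed after each application of a rule.
We will see that $\abs{Z}=O(k^{10})$, that there are $O(k^9)$ segments, and that a reduced instance has $O(k)$ unmarked vertices per segment.

\section{Redundant modulators}\label{sec:redundant}

We first construct the sets $Y(T)$.

\begin{LEM}\label{lem:avoid}
Given $T\subseteq V(G)$, one can in polynomial time either find a modulator of size at most $\kappa$ that is disjoint from $T$, or conclude that no modulator of size at most $k+2$ is disjoint from $T$.
\end{LEM}
\begin{proof}
Replace every vertex of $T$ by a clique of $\kappa+1$ true twins, and apply Theorem~\ref{thm:approx}.
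A modulator of $G$ that is disjoint from $T$ is also a modulator of the new graph.
So if the returned set has more than $\kappa$ vertices, then the second conclusion holds.
Otherwise the returned set misses a vertex of each new clique, and its part in $V(G)\setminus T$ is a modulator of $G$.
\end{proof}

We say that $X\subseteq V(G)$ is \emph{admissible} if
\begin{itemize}
\item $\abs{X}\leq k$ and $G[Z\setminus X]$ is an interval graph, and
\item $G$ has a modulator $X^+$ with $\abs{X^+}\leq k+2$ and $X^+\cap Z\subseteq X$.
\end{itemize}
Such sets arise from solutions of the instances produced by (R2) and (R3).
The next lemma says that every obstruction surviving an admissible set contains many anchors.

\begin{LEM}\label{lem:anchor}
Let $X$ be admissible, and let $T\in\cT_j$ be disjoint from $X$, where $j\leq8$.
Then $Y(T)$ is defined, and every obstruction in $G\setminus X$ has a vertex $y\notin T$ with $y\in Y(T)$, so that $T\cup\{y\}\in\cT_{j+1}$.
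Moreover, $G\setminus X$ has no small obstruction.
\end{LEM}
\begin{proof}
Since $T\subseteq Z\setminus X$, the modulator $X^+$ is disjoint from $T$.
Hence $Y(T)$ is defined.
It meets every obstruction and is disjoint from $T$, which proves the first statement.
If $G\setminus X$ had a small obstruction, then by applying the first statement repeatedly from $T=\emptyset$, we would find that all its vertices lie in $A_9\subseteq Z$.
This is impossible because $G[Z\setminus X]$ is an interval graph.
\end{proof}

\section{Safeness of the reduction rules}\label{sec:safeness}

Subsection~\ref{subsec:technical} contains three lemmas.
In Subsection~\ref{subsec:unmarked} we determine where an obstruction can need unmarked vertices, and in Subsection~\ref{subsec:safe} we deduce that the rules are safe.

\subsection{Shortest traps and substitutes}\label{subsec:technical}

\begin{LEM}\label{lem:trap}
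Let $G_0$ be a chordal graph with no small obstruction, and let $(t,P,c,c')$ be a trap of minimum length $m$ in $G_0$, where $P=b_0\cdots b_m$.
Let $K$ be the set of neighbors of $t$ that have a neighbor on $P$.
Then $m\geq6$ and the following hold.
\begin{enumerate}[label=\rm(T\arabic*)]
\item $K$ is a clique and is complete to $\{b_1,\ldots,b_{m-1}\}$.
\item No vertex outside $K\cup V(P)$ has neighbors $b_i$ and $b_j$ with $j-i\geq3$.
\item If $t'$ is a neighbor of $t$ outside $K$, then $(t',P,c,c')$ is a trap.
\end{enumerate}
\end{LEM}
\begin{proof}
The trap induces an obstruction with at most $m+4$ vertices, so $m\geq6$.
Since $G_0$ is chordal, the neighbors on $P$ of a vertex outside $P$ are consecutive.
Also $K$ is a clique, because two non-adjacent members would lie on a hole through $t$ and a part of $P$.

(T1) Suppose for contradiction that $w\in K$ is non-adjacent to an inner vertex.
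Let $b_i,\ldots,b_j$ be its neighbors on $P$.
By symmetry we may assume that $j\leq m-2$.
If $i=m-2$, then $(t,b_{m-4}\cdots b_m,w,w)$ is a shorter trap.
So $i\leq m-3$.
Since $(t,b_0\cdots b_{m-1},c,w)$ is not a trap, $b_m$ is the only neighbor of $c$ on $P$.
Then $c,w,b_j,\ldots,b_m$ form a hole, a contradiction.

(T2) Suppose that $w\notin K\cup V(P)$ has first and last neighbors $b_i$ and $b_j$ on $P$, with $j-i\geq3$.
Then $w\notin N[t]$.
If $(i,j)=(0,m)$, then the paths $b_0wb_m$, $tc'b_1b_0$, and $tcb_{m-1}b_m$ show that $t,b_0,b_m$ is an asteroidal triple in a subgraph with at most $8$ vertices, a contradiction.
Otherwise $w$ has two non-adjacent neighbors among the inner vertices.
By (T1) and chordality, $w$ is adjacent to $c$ and $c'$.
The induced path $b_0\cdots b_iwb_j\cdots b_m$ has length at least $3$ and less than $m$, and both centers are adjacent to all its internal vertices.
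This gives a shorter trap.

(T3) The vertex $t'$ is outside $P$ and has no neighbor on $P$.
If it is non-adjacent to $c$, then the paths $b_0b_1cb_{m-1}b_m$, $t'tc'b_1b_0$, and $t'tcb_{m-1}b_m$ show that $t',b_0,b_m$ is an asteroidal triple in a subgraph with at most $8$ vertices.
So $t'$ is adjacent to $c$, and likewise to $c'$.
\end{proof}

The next two lemmas explain the purpose of (M6) and of the operator $\probe$.

\begin{LEM}\label{lem:trace}
Suppose that $G\setminus X$ has no small obstruction.
Let $L\subseteq V(H)\setminus X$ and $t\in V(H)\setminus X$.
If $\varphi(t)$ is a linear combination of the vectors $\varphi(u)$ with $u\in L$, then some $u\in L$ has the same neighbors in $S\setminus X$ as $t$.
\end{LEM}
\begin{proof}
For $s\in S\setminus X$, let $x_s$ be the function on $V(H)\setminus X$ that is $1$ on the neighbors of $s$ and $0$ elsewhere.
Consider distinct $s_1,s_2,s_3\in S\setminus X$.
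Suppose that for each $i$ some $u_i\in V(H)\setminus X$ is non-adjacent to $s_i$ and adjacent to the other two.
These six vertices induce an interval graph.
In any model of it, none of $s_1,s_2,s_3$ contains another, so they are ordered from left to right, say with $s_2$ in the middle.
Then $u_2$ meets $s_1$ and $s_3$ and therefore meets $s_2$, a contradiction.

So some $u_i$ does not exist, and $x_{s_1}x_{s_2}x_{s_3}$ equals the product of two of its factors.
It follows that every polynomial in the functions $x_s$ equals a multilinear polynomial of degree at most $2$, and hence is a linear function of $\varphi$.
This applies to the indicator function of having the same neighbors in $S\setminus X$ as $t$.
That function is non-zero at $t$, so it is non-zero at some $u\in L$.
\end{proof}

\begin{LEM}\label{lem:probe}
Let $v\in W\setminus\probe(W,p)$.
\begin{enumerate}[label=\rm(\roman*)]
\item If a vertex $a$ meets $v$ and $p\in I(v)\cup I(a)$, then $v$ belongs to one of the two lists from which all selected vertices meet $a$.
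\item If $p\in I(v)$, then $v$ belongs to both lists, and all selected vertices contain $p$.
Any two selected vertices, one from each list, cover $I(v)$.
\end{enumerate}
\end{LEM}
\begin{proof}
For (i), by reflection we may assume that $\ell(a)\leq p\leq r(v)$.
Then $v$ is in the first list, and every vertex $u$ selected from it satisfies $r(u)\geq p\geq\ell(a)$ and $\ell(u)<\ell(v)\leq r(a)$.
For (ii), a vertex selected from the first list contains $[\ell(v),p]$, and one selected from the second list contains $[p,r(v)]$.
\end{proof}

\subsection{Unmarked vertices in obstructions}\label{subsec:unmarked}

The following proposition is the core of the paper.

\begin{PROP}\label{prop:transfer}
Suppose that {\rm(R1)} does not apply.
Let $X$ be an admissible set that is not a modulator of $G$.
Then $G\setminus X$ has a frame $(\Phi,t,a,b)$ with $\Phi\subseteq Z$ and a link $L$ such that every unmarked vertex $v$ of $L$ has the following properties.
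\begin{enumerate}[label=\rm(\roman*)]
\item $v$ is contained in a window that is covered by free vertices of $L$.
\item Both neighbors of $v$ on $L$ are in $H$.
\item The free component containing $v$ is disjoint from $N[t]$.
\end{enumerate}
\end{PROP}
\begin{proof}
Choose an inclusion-minimal set $U$ of unmarked vertices outside $X$ such that
\[
G_0:=G[(Z\setminus X)\cup U]
\]
is not an interval graph.
Then $U\subseteq V(H)$, and
\begin{equation}\label{eq:minimal}
\text{every obstruction in $G_0$ contains all vertices of $U$.}
\end{equation}
By Lemma~\ref{lem:anchor}, $G\setminus X$ has no small obstruction.
By Theorem~\ref{thm:LB} there are two cases, which we treat together.
\begin{description}
\item[Hole case.] $G_0$ has a hole $O$.
Let $t$ be a vertex of $O$ in $S$, which exists as $H$ is chordal, and let $K:=\emptyset$.
We call every vertex of $O$ \emph{inner}, and we also call it a \emph{guard}.
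\item[Trap case.] $G_0$ is chordal.
Let $(t,P,c,c')$ be a shortest trap in $G_0$, let $O:=P=b_0\cdots b_m$, and let $K$ be as in Lemma~\ref{lem:trap}.
A \emph{guard} is a vertex of $V(P)\cup\{t\}$ that is non-adjacent to at most $\kappa$ vertices of $K$.
By (T1), $t$ and all inner vertices are guards.
Also by (T1), any vertex of $K\setminus N(b_0)$ may serve as $c$, and any vertex of $K\setminus N(b_m)$ may serve as $c'$.
\end{description}
For an inner vertex $v$, let $v^-$ and $v^+$ be its neighbors on $O$.

We will use the markings as follows.
Suppose that $v$ belongs to a list but is not selected from it.
Then $\lambda$ marked vertices precede $v$.
At most $k$ of them lie in $X$, and the others belong to $G_0$; we call the latter \emph{substitutes} for $v$.
If the list is contained in $H_z$ for a guard $z$, then at most $\kappa$ substitutes lie in $K$.
As $\lambda=k+\kappa+1$, some substitute is then outside $K$.

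\begin{CLM}\label{clm:guard}
Every $x\in V(O)\cup\{t\}$ satisfies one of the following.
\begin{enumerate}[label=\rm(\alph*)]
\item $x\in A_5$.
\item Some guard $z\in A_4$ satisfies $x\notin N[z]$.
\item $x$ is inner, and some member of $\cT_5$ contains $x^-$, $x^+$, and a guard $z$ with $x\notin N[z]$.
\end{enumerate}
\end{CLM}
\begin{subproof}
We use Lemma~\ref{lem:anchor} to build sets $\emptyset=T_0\subset T_1\subset\cdots\subset T_5$ with $T_j\in\cT_j$.
In the hole case we apply it to $O$ at each step, so all members of $T_5$ are guards.

In the trap case we apply it to the trap, with one change.
If $b_0$ is not a guard, then $\abs{K\setminus N(b_0)}>\kappa$, and at the step that extends $T_j$ we replace $c$ by a vertex of $K\setminus N(b_0)$ outside $Y(T_j)$.
If $b_0$ is a guard, then we keep $c$ fixed.
We treat $b_m$ and $c'$ in the same way.
Thus the end $b_0$ contributes at most one non-guard to $T_5$, namely $b_0$ in the first situation and $c$ in the second, and the same holds for the end $b_m$.
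Hence $T_5$ contains at most two non-guards.

Suppose that (a) and (b) fail.
Then $x\notin T_5$, and $T_4$ contains at least two guards, all adjacent to $x$.
So $x$ is inner and these guards are $x^-$ and $x^+$.
The set $T_5$ contains a third guard, and it satisfies (c).
\end{subproof}

\begin{CLM}\label{clm:center}
In the trap case, for every center $c_0\in V(H)$ there are marked vertices $c_L,c_R\in K\cap V(H)$ whose ends are in $B_2$, with $\ell(c_L)\geq\ell(c_0)$ and $r(c_R)\leq r(c_0)$.
Moreover, the centers can be chosen to be marked.
\end{CLM}
\begin{subproof}
Applying Lemma~\ref{lem:anchor} seven times to the trap gives a set $T\in\cT_7$ of its vertices.
If $c_0\in T$, then $c_L=c_R=c_0$ works by (M4).
Otherwise at least four vertices of $T$ are inner or equal to $t$.
So $T$ contains vertices $y$ and $y'$ that are either $t$ and an inner vertex, or two inner vertices at distance at least $3$ on $P$.
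By (T1) and (T2), the common neighbors of $y$ and $y'$ in $G_0$ are exactly the vertices of $K$.
Let $c_L$ be the vertex of $C(y,y')\setminus X$ with the largest left end, and let $c_R$ be the one with the smallest right end.
Both are selected in (M4).
Hence they belong to $G_0$, and so to $K$.

Now suppose that $c$ is unmarked, and apply the above with $c_0=c$.
Then $c\notin T$.
If $b_0\in V(H)$, then $b_0$ lies on one side of $c$, so it is disjoint from $c_L$ or from $c_R$.
If $b_0\in S$, then $c\in C(y,y')\cap H_{b_0}$, and (M5) provides a substitute, which lies in $K\setminus N(b_0)$.
In both cases a marked vertex can serve as $c$.
The same holds for $c'$.
\end{subproof}

From now on the centers are marked.
By \eqref{eq:minimal}, $U\subseteq V(O)\cup\{t\}$ in both cases.

\begin{CLM}\label{clm:terminal}
In the trap case, both terminals are marked.
\end{CLM}
\begin{subproof}
Suppose for contradiction that $b_0\in U$.
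We find vertices $u\neq b_0$ of $G_0$ and $c_0\in K$ such that $u$ is adjacent to $b_1$ and $u\notin N[c_0]$.
\begin{itemize}
\item If $c,b_1\in S$, then let $c_0:=c$, and let $u$ be a substitute for $b_0$ in $C(b_1,b_1)\cap H_c$, given by (M2).
\item If $c\in S$ and $b_1\in V(H)$, then $c$ blocks $b_0b_1$, so the span of this edge contains some $p\in\Pi$.
Let $c_0:=c$.
By (M1) and Lemma~\ref{lem:probe}(i), a substitute $u\in H_c$ meets $b_1$.
\end{itemize}
In the remaining cases $c\in V(H)$, and by reflection we may assume that $b_0$ lies to the left of $c$.
\begin{itemize}
\item If $b_1\in S$, then let $c_0:=c$.
By (M3), there is a substitute $u\in C(b_1,b_1)$ with $r(u)<r(b_0)$.
\item If $b_1\in V(H)$, then let $c_0$ be the vertex $c_L$ of Claim~\ref{clm:center} for the center $c$, and let $p:=\ell(c_0)\in B_2$.
Since $c_0$ meets $b_1$, we have $\ell(b_1)<r(b_0)<p<r(b_1)$.
The set $\near(p)$ in (M5) contains a substitute $u$ with $r(b_0)<r(u)<p$.
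\end{itemize}

By (T1), $u\notin K\cup V(P)$.
Hence $u\notin N[t]$, and by (T2), $u$ is adjacent to neither $b_{m-1}$ nor $b_m$.
The paths $ub_1\cdots b_m$, $tc'b_1u$, and $tc_0b_{m-1}b_m$ show that $t,u,b_m$ is an asteroidal triple in $G_0\setminus\{b_0\}$.
This contradicts \eqref{eq:minimal}.
The terminal $b_m$ is symmetric.
\end{subproof}

Let $v$ be an inner vertex.
A \emph{bypass} of $v$ is a set $Q\subseteq V(G_0)\setminus\{v\}$ such that
\begin{itemize}
\item $Q\subseteq N[v^-]\cup N[v]\cup N[v^+]$ and $G_0[Q\cup\{v^-,v^+\}]$ is connected,
\item in the trap case, $Q\cap K=\emptyset$, and
\item in the hole case, $Q\cap N[z]=\emptyset$ for some $z\in V(O)\setminus N[v]$.
\end{itemize}
The last two conditions hold whenever $Q\subseteq H_z\setminus K$ for a guard $z$ with $v\notin N[z]$.

\begin{CLM}\label{clm:bypass}
No inner vertex $v\in U$ has a bypass.
\end{CLM}
\begin{subproof}
Suppose that $Q$ is a bypass.
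In the hole case, the two neighbors of $z$ on $O$ are joined by a path in $(V(O)\setminus\{v,z\})\cup Q$ with no internal vertex in $N[z]$.
So $G_0\setminus\{v\}$ has a hole, contradicting \eqref{eq:minimal}.

In the trap case, every vertex of $Q$ lies on $P$ or has a neighbor on $P$, so $Q\cap N[t]=\emptyset$.
Hence $G_0\setminus\{v\}$ has a path from $b_0$ to $b_m$ avoiding $N[t]$.
If $v\notin\{b_1,b_{m-1}\}$, then together with $tc'b_1b_0$ and $tcb_{m-1}b_m$ it shows that $t,b_0,b_m$ is an asteroidal triple in $G_0\setminus\{v\}$.
If $v=b_1$, then $Q\cap N[b_m]=\emptyset$ by (T2) and $m\geq6$, so we can replace $tc'b_1b_0$ by a path through $c'$, $b_2$, and $Q$.
The case $v=b_{m-1}$ is symmetric.
Each case contradicts \eqref{eq:minimal}.
\end{subproof}

\begin{CLM}\label{clm:free}
Every inner vertex $v\in U$ is free, and $v^-,v^+\in V(H)$.
\end{CLM}
\begin{subproof}
Apply Claim~\ref{clm:guard} to $v$.
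Outcome (a) is impossible since $v$ is unmarked.
Let $z$ be the guard given by (b) or (c).
If (c) holds, or if $v^-,v^+\in S$, then (M2) gives a substitute outside $K$ in $C(v^-,v^+)\cap H_z$.
It forms a bypass, contradicting Claim~\ref{clm:bypass}.
So (b) holds, and we may assume that $v^-\in V(H)$.

If $s:=v^+\in S$, then $s$ blocks $vv^-$, so the span of this edge contains some $p\in\Pi_s$.
By (M1) and Lemma~\ref{lem:probe}(i), a substitute outside $K$ in $H_z\cap N(s)$ meets $v^-$, and it forms a bypass.
So $v^+\in V(H)$.
If $v$ contains some $p\in\Pi$, then by (M1) and Lemma~\ref{lem:probe}(ii), two substitutes outside $K$ in $H_z$ cover $I(v)$, and they form a bypass.
So $v$ is free.
\end{subproof}

It remains to deal with $t$ and with the free inner vertices.
We need two more claims on the position of $O$ in the model.
Each also holds after reflection.

\begin{CLM}\label{clm:reach}
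For every pinned vertex $x$ of $O$, there is a vertex $x'\in V(G_0)\cap V(H)$ that meets $x$ and satisfies $r(x)\leq r(x')\in B_1$, such that either $x'=x$ or $x'\in H_z\setminus K$ for some guard $z$.
\end{CLM}
\begin{subproof}
If the ends of $x$ are in $B_1$, take $x'=x$.
Otherwise $x$ is not marked in (M1)--(M3), so (b) or (c) of Claim~\ref{clm:guard} holds.
In case (b), let $p\in\Pi\cap I(x)$, and take a substitute outside $K$ from the second list of $\probe(H_z,p)$.
It contains $p$.
In case (c), take a substitute outside $K$ from $C(x^-,x^+)\cap H_z$ ordered by decreasing $r$.
It is adjacent to $x$, since otherwise it forms a hole of length $4$ with $x^-,x,x^+$.
\end{subproof}

\begin{CLM}\label{clm:run}
Assume the trap case with $t\in V(H)$.
Let $u$ be a free vertex of $P$ that is adjacent to no vertex of $S\cap V(P)$ and to every center in $S$.
If $t$ meets the cell containing $u$, then $u$ is a terminal and is contained in a pinned vertex of $P$.
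\end{CLM}
\begin{subproof}
Let $(p,p')$ be the cell, and let $R$ be the maximal subpath of $P$ that contains $u$ and consists of free vertices.
By \eqref{eq:twins}, all vertices of $R$ have the same neighbors in $S$ as $u$.
So in each direction along $P$, either $R$ reaches the terminal or it is followed by a pinned vertex.
If $R$ contains $b_0$, then $c\in V(H)$, and if it contains $b_m$, then $c'\in V(H)$.
Thus $R$ does not contain both terminals, for otherwise the trap would lie in $H$.

Let $R^+$ be $R$ together with the pinned vertices following it.
By reflection we may assume that $t$ lies to the right of $R^+$.
Since $t$ meets the cell, no vertex of $R^+$ contains $p'$, and so each pinned vertex of $R^+$ contains $p$.
As $P$ is induced, there is only one such vertex.
Hence we may assume that $R^+=b_0\cdots b_j$, where $j\geq1$ and $b_j$ contains $p$.

The center $c$ is disjoint from $b_0$ and meets $t$, so it lies to the right of $b_0$.
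If $j\geq2$, then the path $b_2\cdots b_j$ is anti-complete to $b_0$ and covers $p$, so it lies to the left of $b_0$.
This is impossible because $c$ meets $b_2$.
Therefore $j=1$ and $u=b_0$.
The vertex $b_1$ contains $p$ and meets $c$, so it contains $u$.
\end{subproof}

\begin{CLM}\label{clm:t}
The vertex $t$ is marked.
\end{CLM}
\begin{subproof}
Suppose for contradiction that $t\in U$.
Then we are in the trap case and $t\in V(H)$.
By (T3) and \eqref{eq:minimal},
\begin{equation}\label{eq:nbr}
\text{every neighbor of $t$ in $G_0$ belongs to $K$.}
\end{equation}
Claim~\ref{clm:guard} gives a guard $z\in A_4$ with $t\in H_z$.
If $t$ contains some $p\in\Pi$, then by (M1) and Lemma~\ref{lem:probe}(ii), a substitute outside $K$ contains $p$, contradicting \eqref{eq:nbr}.
So $t$ is free.
Let $\Gamma$ be its cell, and let $\beta$ be the last point of $B_1$ to the left of $t$.
Since $\Pi\subseteq B_1$, the point $\beta$ lies in $\Gamma$ or is its left end.

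Let $x$ be a pinned vertex of $P$ to the left of $t$, and take $x'$ from Claim~\ref{clm:reach}.
Then $x'$ meets $x$ and is not in $K$, so it is disjoint from $t$ and lies to the left of $t$.
Therefore
\begin{equation}\label{eq:beta}
\text{every pinned vertex $x$ of $P$ to the left of $t$ satisfies $r(x)\leq\beta$.}
\end{equation}
The mirror statement holds for the first point of $B_1$ to the right of $t$.

We next show that, possibly after reflecting the line, every center in $H$ contains $\beta$.
We may assume that some center is in $H$.
First suppose that some inner vertex $b\in V(H)$ is not contained in $\Gamma$, say with $b$ to the left of $t$.
Then $b$ is pinned or lies to the left of $\Gamma$, so $r(b)\leq\beta$.
A center in $H$ meets both $b$ and $t$, and hence contains $\beta$.

Now suppose that all inner vertices in $H$ are contained in $\Gamma$.
Two consecutive inner vertices in $H$ would have no neighbor in $S\cap V(P)$, by \eqref{eq:twins}, and this would contradict Claim~\ref{clm:run}.
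As $m\geq6$, there are thus non-adjacent inner vertices $s\in\{b_1,b_2\}$ and $s'\in\{b_4,b_5\}$ in $S$.
Their common neighbors in $G_0$ form a clique containing $K$.
Let $a$ be the vertex of $C(s,s')\setminus X$ with the largest left end.
It is selected in (M3), so it belongs to this clique, and $q:=\ell(a)\in B_1$ lies in every center in $H$.
If $q\in I(t)$, then $\probe(F,q)$ in (M5) provides a free substitute containing $q$.
By \eqref{eq:twins} it is non-adjacent to $s$, so it is not in $K$, contradicting \eqref{eq:nbr}.
Hence we may assume that $q$ is to the left of $t$.
Then $q\leq\beta<\ell(t)$, and every center in $H$ contains $\beta$, as required.

The vertex $t$ is in the list of (M6) for $\beta$ and is never picked.
One of the $k+1$ rounds picks no vertex of $X$.
In that round, $\varphi(t)$ is a linear combination of the vectors of vertices picked before $t$.
By Lemma~\ref{lem:trace}, there is a free marked vertex $t'\notin X$ with
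\[
\beta<\ell(t'),\qquad r(t')<r(t),\qquad N(t')\cap(S\setminus X)=N(t)\cap(S\setminus X).
\]
In particular, $t'$ is contained in $\Gamma$.

We check that $N[t']$ contains no vertex of $P$.
This is clear for the vertices in $S$.
It holds for the pinned vertices by \eqref{eq:beta} and $r(t')<r(t)$.
If a free vertex $u$ of $P$ meets $t'$, then by \eqref{eq:twins} it has the same neighbors in $S\setminus X$ as $t$.
By Claim~\ref{clm:run}, $u$ is contained in a pinned vertex of $P$, which then meets $t'$, a contradiction.

Thus $t'\notin K$, and by \eqref{eq:nbr}, $t'$ is disjoint from $t$.
So $t'$ lies between $\beta$ and $\ell(t)$, and it meets every center in $H$.
It is also adjacent to every center in $S$.
Therefore $(t',P,c,c')$ is a trap in $G_0\setminus\{t\}$, contradicting \eqref{eq:minimal}.
\end{subproof}

By Claims~\ref{clm:terminal}, \ref{clm:free}, and~\ref{clm:t}, every $v\in U$ is a free inner vertex with $v^-,v^+\in V(H)$.

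\begin{CLM}\label{clm:window}
Let $v\in U$.
The free component containing $v$ is disjoint from $N[t]$.
The vertex $v$ is contained in a window covered by free vertices of $O$, and neither $v^-$ nor $v^+$ is a terminal.
\end{CLM}
\begin{subproof}
If $t\in S$, then $v$ is non-adjacent to $t$, and the first statement follows from \eqref{eq:twins}.
If $t\in V(H)$, then by Claim~\ref{clm:run}, $t$ does not meet the cell containing $v$, and again the first statement follows.

Suppose that $v$ contains some $p\in B_2$.
By (M5) and Lemma~\ref{lem:probe}(ii), two free substitutes cover $I(v)$.
They lie in $H_t$, and hence outside $K$, so they form a bypass.
This contradicts Claim~\ref{clm:bypass}.
Therefore $v$ is contained in a window.

Name the neighbors so that $v^-$ lies to the left of $v^+$.
Let $R$ be the maximal subpath of $O$ that contains $v$ and consists of free vertices.
By \eqref{eq:twins}, no vertex of $R$ has a neighbor in $S\cap V(O)$.
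So, moving from $v$ along $O$ in the direction of $v^+$, we stay in $R$ until we reach a vertex $y$ that is either pinned or a terminal belonging to $R$.
The subpath from $v^+$ to $y$ is anti-complete to $v^-$; in the hole case this holds because $O$ is not contained in $H$.
Hence $y$ lies to the right of $v^-$.
If $y\neq v^+$, then $y$ is also disjoint from $v$ and lies to its right.
In either case $\ell(v)<r(v^-)<\ell(v^+)\leq\ell(y)$.

We will find a point $e\in B_2$ with $\ell(v)<e\leq\ell(y)$.
First suppose that $y$ is pinned.
The reflection of Claim~\ref{clm:reach} gives a vertex $y'$ meeting $y$ with $e:=\ell(y')\leq\ell(y)$ and $e\in B_1$.
Suppose that $e<\ell(v)$.
Then $y'\neq y$, so $y'\in H_z\setminus K$ for a guard $z$.
Also $y'$ contains $[\ell(v),\ell(y)]$, so it meets $v^-$, $v$, and $v^+$.
Hence $z$ is none of these three vertices, and $v\notin N[z]$.
Then $\{y'\}$ is a bypass, a contradiction.
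So $e>\ell(v)$.

Now suppose that $y$ is a terminal in $R$, say $y=b_m$.
By \eqref{eq:twins}, $c'\in V(H)$.
The center $c'$ is disjoint from $y$ and meets an inner vertex to the left of $y$, namely $v^-$ if $y=v^+$ and $v$ otherwise.
So $c'$ lies to the left of $y$.
Take $c_R$ from Claim~\ref{clm:center} for the center $c'$, and let $e:=r(c_R)$.
Since $c_R$ meets $v$, we have $\ell(v)<e\leq r(c')<\ell(y)$.

In both cases $e>r(v)$, because $v$ contains no point of $B_2$.
Therefore $y\neq v^+$, so $v^+$ is not a terminal, and $R$ covers $[r(v),e]$.
The window containing $v$ ends at or before $e$.
The same argument on the left finishes the proof.
\end{subproof}

In the hole case, let $a$ and $b$ be the neighbors of $t$ on $O$, let $\Phi:=\{t,a,b\}$, and let $L:=O\setminus\{t\}$.
By Claim~\ref{clm:free}, $\Phi\subseteq Z$.
In the trap case, let $a:=b_0$, $b:=b_m$, $\Phi:=\{t,c,c',b_0,b_1,b_{m-1},b_m\}$, and $L:=P$.
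By Claims~\ref{clm:center}, \ref{clm:terminal}, \ref{clm:t}, and~\ref{clm:window}, $\Phi\subseteq Z$.
In both cases $(\Phi,t,a,b)$ is a frame with link $L$, and (i)--(iii) follow from Claims~\ref{clm:free} and~\ref{clm:window}.
\end{proof}

\subsection{(R1), (R2), and (R3) are safe}\label{subsec:safe}

\begin{LEM}\label{lem:R1}
Rule {\rm(R1)} is safe.
\end{LEM}
\begin{proof}
It suffices to show that every solution $X$ contains $s$.
Three of the $k+3$ edges have no end in $X$.
They are pairwise anti-complete, so together with $s$ they induce the tree obtained from $K_{1,3}$ by subdividing each edge once.
The leaves of this tree form an asteroidal triple.
Hence $s\in X$.
\end{proof}

Rules (R2) and (R3) turn yes-instances into yes-instances.
This is clear for the deletion of a vertex.
For a contraction, keep the solution if it contains neither end of the edge, and otherwise replace the ends it contains by the new vertex.
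So only the converse direction needs proof.

\begin{LEM}\label{lem:R2}
Rule {\rm(R2)} is safe.
\end{LEM}
\begin{proof}
Let $X$ be a solution of $(G\setminus\{v\},k)$.
Then $X$ is admissible, with $X^+=X\cup\{v\}$.
If $X$ is not a modulator of $G$, then Proposition~\ref{prop:transfer} gives an obstruction in $G\setminus X$ whose unmarked vertices are all contained in corridors.
This obstruction does not contain $v$, a contradiction.
\end{proof}

\begin{LEM}\label{lem:R3}
Rule {\rm(R3)} is safe.
\end{LEM}
\begin{proof}
Let $G'$ be the resulting graph, and let $U'_J$ be the set replacing $U_J$.
A contracted vertex counts as free; by \eqref{eq:twins}, it has the same neighbors in $S$ as the two vertices it replaces.
Since (R2) does not apply, every unmarked vertex meeting $J$ belongs to $U_J$.
Let $X'$ be a solution of $(G',k)$.

If the free vertices of $G'\setminus X'$ cover $J$, then let $X:=X'\setminus U'_J$.
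Otherwise the uncovered points of $J$ form a non-empty open set, so some segment $\sigma$ has an uncovered point.
Then $X'$ contains all marked free vertices that contain $\sigma$, and at least $\theta(\sigma)$ vertices of $U'_J$.
So $\theta(\sigma)\leq k$, and some point $x\in\sigma$ lies in exactly $\theta(\sigma)$ vertices of $U_J$.
Let $X$ consist of these vertices and $X'\setminus U'_J$.
No free vertex of $G\setminus X$ contains $x$.

In both cases $\abs{X}\leq k$ and $X\cap Z=X'\cap Z$, and
\begin{equation}\label{eq:cover}
\text{if the free vertices of $G\setminus X$ cover $J$, then so do those of $G'\setminus X'$.}
\end{equation}
Let $X^+$ consist of $X'\cap V(G)$ and the one or two vertices of $G$ involved in the operation.
Then $G\setminus X^+$ is an induced subgraph of $G'\setminus X'$, so $X$ is admissible.

Suppose for contradiction that $X$ is not a modulator of $G$.
Take a frame $(\Phi,t,a,b)$ and a link $L$ from Proposition~\ref{prop:transfer}.
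All their vertices outside $U_J$ belong to $G'\setminus X'$.
Since $G'\setminus X'$ is an interval graph, $L$ has a vertex $v\in U_J$.
By (i) and \eqref{eq:cover}, the set $D$ of free vertices of $G'\setminus X'$ that meet $J$ covers $J$, and hence is connected.
All free vertices of $G$ that meet $J$ lie in the free component of $v$, so by (iii), $D$ is disjoint from $N[t]$.
By (ii), every neighbor on $L$ of a vertex of $U_J$ is in $H$ and meets $J$, so it meets a vertex of $D$.
Therefore $(V(L)\setminus U_J)\cup D$ contains a link of the frame in $G'\setminus X'$, a contradiction.
\end{proof}

\section{A polynomial kernel}\label{sec:size}

We now bound the size of an instance to which no rule applies.

\subsection{The number of marked vertices and segments}

\begin{PROP}\label{prop:marked}
There are $O(k^{10})$ marked vertices, and the corridors have $O(k^9)$ segments in total.
\end{PROP}
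\begin{proof}
Recall that $\abs{S}$, $\abs{\Pi_s}$, and $\lambda$ are $O(k)$, that $\abs{\Pi}=O(k^2)$, and that $\abs{\cT_j}$ and $\abs{A_j}$ are $O(k^j)$.
Steps (M1)--(M3) involve $O(k^6)$ lists, so they mark $O(k^7)$ vertices, and $\abs{B_1}=O(k^7)$.
Step (M4) marks $O(k^8)$ vertices, so $\abs{B_2}=O(k^8)$.
Step (M5) marks $O(k^9)$ vertices.
The vectors in (M6) have $O(k^2)$ entries, so (M6) marks $O(k^3)$ vertices for each point of $B_1$.
This gives $\abs{Z}=O(k^{10})$.

The number of segments is the number of corridors plus the number of ends of marked vertices that lie in corridors.
So it suffices to show that $O(k^9)$ of the vertices marked only in (M6) have an end in a corridor.
Let $u$ be such a vertex.
By reflection we may assume that it was picked for a point $\beta<\ell(u)$.
Let $(\alpha,\alpha')$ be the window containing $\ell(u)$, so that $\beta\leq\alpha$.
Either $u$ contains $\alpha'$, or $u$ is contained in this window and the window is a corridor.
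In both cases $u$ belongs to the free component $D$ that covers the points immediately to the left of $\alpha'$.
This component depends only on the window.

By \eqref{eq:twins}, all vertices of $D$ have the same vector.
So in each round at most one vertex of $D$ is picked, and it is the first one remaining in the list.
Hence $u$ is among the $k+1$ vertices with the smallest right ends in $\{w\in V(D):\ell(w)>\alpha\}$.
There are thus at most $k+1$ choices of $u$ for each of the $O(k^8)$ windows.
\end{proof}

\subsection{The size of each corridor}

\begin{PROP}\label{prop:corridor}
If {\rm(R3)} does not apply to a corridor $J$ with $q$ segments, then $\abs{U_J}\leq2(k+1)q$.
\end{PROP}
\begin{proof}
Neither operation of (R3) can increase a thickness.
Suppose first that some $v\in U_J$ is contained in a segment $\sigma$, and let $\theta:=\theta(\sigma)$.
Every point of $\sigma$ lies in at least $\theta$ vertices of $U_J$.
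It follows that $U_J$ has $\theta$ pairwise disjoint subsets, each covering $\sigma$.
To find them, sweep $\sigma$ from left to right while holding $\theta$ vertices, one for each subset.
Whenever a held vertex ends inside $\sigma$, replace it by a vertex that covers the points immediately to the right and is not being held.

If $v$ is in none of these subsets, then we can delete it.
Otherwise its subset has another vertex $u$ meeting $v$, because $v$ does not cover $\sigma$, and we can contract $uv$.
In both cases the $\theta$ disjoint covers survive, and nothing changes at points outside $I(v)\subseteq\sigma$.
So (R3) applies, a contradiction.

Thus every vertex of $U_J$ contains one of the $q-1$ points separating the segments.
Suppose that more than $2(k+1)$ vertices of $U_J$ contain the same point.
One of them is neither among the $k+1$ that extend furthest to the left nor among the $k+1$ that extend furthest to the right.
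Each of its points lies in $k+1$ other vertices of $U_J$, so (R3) can delete it, a contradiction.
\end{proof}

\subsection{A proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each rule reduces the number of vertices, so Algorithm~\ref{alg} makes at most $\abs{V(G)}$ recursive calls.
In each call $k<\abs{V(G)}$ unless the algorithm stops at once.
The families $\cT_j$ need $O(k^8)$ applications of Lemma~\ref{lem:avoid}, and the markings need only sorting and Gaussian elimination.
Rule (R3) is tested by trying every vertex and every edge.
Hence the algorithm runs in polynomial time.

By Lemmas~\ref{lem:R1}, \ref{lem:R2}, and~\ref{lem:R3}, the output is equivalent to the input, and the parameter never increases.
Consider an instance returned in Line~\ref{line:return}.
Since (R2) does not apply, each of its vertices is marked or belongs to $U_J$ for some corridor $J$.
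By Propositions~\ref{prop:marked} and~\ref{prop:corridor}, it has
\[
O(k^{10})+2(k+1)\cdot O(k^9)=O(k^{10})
\]
vertices.
\end{proof}

\section{Conclusions}\label{sec:conclu}

We have given a kernel with $O(k^{10})$ vertices for \IVD.
The exponent is reached in two places.
Step (M6) marks $O(k^3)$ vertices for each of $O(k^7)$ points, and each of the $O(k^9)$ segments keeps $O(k)$ vertices.
A smaller kernel along these lines would have to improve both.

The lower bound we know is far smaller.
Replacing every edge $uv$ of a graph by a cycle of length $4$ in which $u$ and $v$ are opposite reduces \textsc{Vertex Cover} to \IVD\ without changing $k$.
By a theorem of Dell and van Melkebeek~\cite{DvM}, there is therefore no kernel with $O(k^{2-\varepsilon})$ bits for any $\varepsilon>0$, unless $\textsf{NP}\subseteq\textsf{coNP/poly}$.
Can one prove a superquadratic lower bound?

Finally, the anchors of Section~\ref{sec:redundant} require only an approximation algorithm in which vertices can be made undeletable.
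We ask whether they also lead to a kernel of small degree for vertex deletion to distance-hereditary graphs.

\end{document}
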